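# Extinction time and total size of the open SIR epidemic on a graph, without global stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montagnon proved an exponential lower bound for the duration and total size of a major outbreak in a stochastic SIR model with demography on a graph, assuming a globally stable endemic equilibrium. We show that this assumption can fail when $\mathcal R_0>1$, and we prove exponential lower and upper bounds under $\mathcal R_0>1$ alone. Under hypotheses implied by global stability, we also determine the exact exponent and the joint limit law of duration and size. The result on exponents allows several attractors, which need not be equilibria.

## 1. Setting and results

### 1.1 The model

We use the model of [M]. There are $n$ nodes and nonnegative parameters $B_j,b_j,d_j,\beta_j,\gamma_j$ and $\theta_{jk}$ ($j\ne k$). The numbers of susceptible, infective and removed individuals, divided by $N$, form a Markov process $X_t$ in $\mathcal X=\mathbb R_+^{3n}$. Write $x=(s,i,r)$ and $z=s+i+r$. In node $j$:

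- susceptibles enter at rate $N(B_j+b_jz_j)$;
- each individual dies at rate $d_j$ and moves to node $k$ at rate $\theta_{jk}$;
- infections occur at rate $Nf_j(x)$, where $f_j=\beta_js_ji_j/z_j$ and $0/0=0$;
- each infective is removed at rate $\gamma_j$.

Thus $X$ jumps by $h/N$ at rate $N\rho_h(x)$, for $h$ in a finite set. The $\rho_h$ are Lipschitz, and we discard those that vanish identically.

Let $A_{jk}=\theta_{kj}$ for $j\neq k$, let $A_{jj}=b_j-d_j-\sum_k\theta_{jk}$, and put $A_0=A-\operatorname{diag}b$. As in [M], $\theta$ is irreducible and all eigenvalues of $A$ have negative real part. We take $B\neq0$, so that $z^*=-A^{-1}B$ is positive. If $\gamma=0$, delete the $r$-coordinates throughout.

The limiting flow $\Phi_t$ has vector field $F=\sum_h\rho_hh$:
$$
\dot z=Az+B,\qquad \dot i=(A_0-\operatorname{diag}\gamma)\,i+(f_j)_j,\qquad \dot r=A_0r+(\operatorname{diag}\gamma)\,i. \tag{1}
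$$
Put $\partial=\{i=0\}$, $E=\mathcal X\setminus\partial$ and $\mathcal X^\circ=(0,\infty)^{3n}$. The *extinction time* $\tau$ is the hitting time of $\partial$. The *total size* $Z$ is the number of infections.

Under $\mathbb P$ we start from $NX_0=(\lfloor Nz^0\rfloor-I_0,I_0,0)$, where $z^0\in(0,\infty)^n$ and $I_0\in\mathbb Z_+^n\setminus\{0\}$ are fixed. Let $I'$ be the branching process started from $I_0$ whose individuals move at rates $\theta_{jk}$, give birth at rate $\beta_j$ and die at rate $d_j+\gamma_j$. By [M, Theorem 1], the processes can be coupled so that, for every $T$,
$$
\mathbb P\big(N\,i(X_t)=I'_t\text{ for all }t\le T\big)\to1. \tag{2}
$$
A *major outbreak* is the event $\mathcal M$ that $I'$ survives. Let $\lambda$ be the Perron eigenvalue of $M=A_0+\operatorname{diag}(\beta-\gamma)$. The conditions $\mathcal R_0>1$, $\lambda>0$ and $\mathbb P(\mathcal M)>0$ are equivalent [M, §3.1]. **We assume them throughout.**

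Define
$$
H(x,p)=\sum_h\rho_h(x)(e^{p\cdot h}-1),\qquad L(x,w)=\sup_p\,[p\cdot w-H(x,p)],\qquad S_T(\phi)=\int_0^TL(\phi,\dot\phi)\,dt,
$$
with $S_T(\phi)=\infty$ unless $\phi$ is absolutely continuous. The quasipotential $V(x,y)$ is the infimum of $S_T(\phi)$ over $T\ge0$ and paths in $\mathcal X$ from $x$ to $y$. Put $V(x,\partial)=\inf_{y\in\partial}V(x,y)$.

### 1.2 Previous results

The main theorem of [M] (Theorem 2 there) assumes $z^0=z^*$ and a globally asymptotically stable endemic equilibrium. The system used there agrees with (1) on the invariant plane $\{z=z^*\}$, so its hypothesis implies:

**(G)** The flow on $E\cap\{z=z^*\}$ has a globally asymptotically stable equilibrium $x^*=(s^*,i^*,r^*)$.

Its conclusion is that, for each $\delta>0$, both $\tau$ and $Z$ exceed $e^{(a_1-\delta)N}$ with probability tending to one given $\mathcal M$. Here $a_1$ is the exit cost from the sup-norm ball of radius $\min_ji_j^*$ about $x^*$. I know of no stronger result for this model. The closest results for related models are the following.

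- Kratz and Pardoux [KP] and Pardoux and Samegni-Kepgnou [PS] find the exit exponent from the basin of a stable equilibrium in a compact state space. Britton and Pardoux [BP, Theorem 4.2.33] find the extinction exponent of a one-node SIR model with demography.
- Faure and Schreiber [FS] bound the extinction rate from quasi-stationarity for perturbed maps with a positive attractor. Schreiber, Huang, Jiang and Wang [SHJW] apply this to one-node SIS and SIR chains in discrete time.
- Chazottes, Collet and Méléard [CCM] treat quasi-stationarity and extinction times for multitype birth–death processes with a globally attracting equilibrium.
- Li and Shuai [LS] give sufficient conditions for global stability in SIR patch models. Multiple or unstable endemic equilibria are known in other patch models [KR, LSZZ].

### 1.3 New results

The first theorem makes no assumption on the flow.

**Theorem 1.** *There are positive constants $a,a',c,C$ such that*
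$$
\mathbb P\big(e^{aN}\le\tau\le e^{a'N},\ \ cN\tau\le Z\le CN\tau\ \big|\ \mathcal M\big)\to1 .
$$

The sharp results use two hypotheses. Here $\omega(x)$ is the $\omega$-limit set of $x$, and $K$ is *invariant* if $\Phi_tK=K$ for all $t\geq 0$.

**(A$_m$)** There are distinct points $x_1,\dots,x_m\in\mathcal X^\circ$ such that the set of $x$ with $\omega(x)\cap\{x_1,\dots,x_m\}\ne\emptyset$ is dense in $E$.

**(C)** Some countable union of $\omega$-limit sets meets every nonempty compact invariant subset of $E$.

These hypotheses allow saddles, periodic orbits and transitive chaotic attractors. No hyperbolicity is required.

**Theorem 2.** *Assume (A$_1$), and let $\mathcal E$ be exponential with mean one. Conditionally on $\mathcal M$,*
$$
\mathbb P(\mathcal M)\Big(\frac{\tau}{\mathbb E\tau},\frac{Z}{\mathbb EZ}\Big)\Longrightarrow(\mathcal E,\mathcal E).
$$

Under (A$_m$), put $V_{jk}=V(x_j,x_k)$ and $V_{j0}=V(x_j,\partial)$. For $0\in J\subset\{0,\dots,m\}$, a *$J$-forest* is a map $g:\{1,\dots,m\}\setminus J\to\{0,\dots,m\}$ whose iterates take every point into $J$. Set
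$$
w(J)=\min_{J\text{-forests }g}\ \sum_{j\notin J}V_{j\,g(j)},\qquad \Delta_k=w(\{0\})-w(\{0,k\}).
$$
Write $x^N=\lfloor Nx\rfloor/N$.

**Theorem 3.** *Assume (A$_m$) and (C). Let $\mathcal K_N$ be the set of $k$ such that $X$ visits $x_k^N$. Conditionally on $\mathcal M$, this set is nonempty with probability tending to one, and*
$$
\frac{\log\tau}{N}-\max_{k\in\mathcal K_N}\Delta_k\to0,\qquad \frac{\log Z}{N}-\max_{k\in\mathcal K_N}\Delta_k\to0
$$
*in probability. If $m=1$, then $\Delta_1=V(x_1,\partial)$, and $N^{-1}\log\mathbb E\tau$ and $N^{-1}\log\mathbb EZ$ also converge to this number.*

**Corollary 4.** *Assume (G). Then the conclusion of Theorem 2 holds. Conditionally on $\mathcal M$, in probability,*
$$
\frac{\log\tau}N\to V(x^*,\partial),\qquad\frac{\log Z}N\to V(x^*,\partial),\qquad\frac Z{N\tau}\to\sum_j(d_j+\gamma_j)i_j^* .
$$
*Moreover $V(x^*,\partial)\ge a_1$, with strict inequality whenever the $i_j^*$ are not all equal.*

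**Theorem 5.** *For $n=4$ there is a nonempty open set of admissible parameters with $\mathcal R_0>1$ for which (1) has two linearly stable equilibria in $\mathcal X^\circ$. In particular, (G) fails.*

So Theorem 1 covers networks to which the theorem of [M] does not apply. Where that theorem does apply, Corollary 4 replaces its bound by the exact exponent and a limit law. I do not claim that (A$_m$) and (C) hold for all parameters.

**Conventions.** We write $|\cdot|$ for the $\ell^1$ norm, $\mathcal L$ for the generator, and $\mathbb P_x$ for the law started at a lattice point $x$. Constants $c,C>0$ do not depend on $N$ and may change from line to line. We use the law of large numbers [EK, Ch. 11]: $\sup_{t\le T}|X_t-\Phi_t(X_0)|\to0$ in probability, uniformly over bounded sets of starting points.

## 2. Preliminary estimates

By Perron–Frobenius, $v^{\mathsf T}A=-\alpha v^{\mathsf T}$ for some $\alpha>0$ and some positive vector $v$. Normalize $v$ so that $\alpha v_j\ge1$ for all $j$. Put $\ell(x)=v\cdot z$ and $D_R=\{\ell\le R\}$, and let $T_R$ be the exit time from the compact set $D_R$.

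We have $\mathcal L\ell=v\cdot B-\alpha\ell$ and $\sum_h\rho_h\le C(1+\ell)$. Hence, for $0<\kappa\le1$,
$$
H(x,\kappa\nabla\ell)\le\kappa(v\cdot B-\alpha\ell)+C\kappa^2(1+\ell).
$$
We may therefore fix a small $\kappa$ and a large $R_*$ such that
$$
H(x,\kappa\nabla\ell)\le0\ \text{ if }\ell(x)\ge R_*,\qquad \mathcal L(1+\ell)^k\le-c(1+\ell)^k+C\mathbf 1_{D_{R_*}}\quad(k=1,2). \tag{3}
$$
Since $\mathcal Le^{\kappa N\ell}=NH(x,\kappa\nabla\ell)e^{\kappa N\ell}\le CNe^{\kappa NR_*}$, optional stopping gives
$$
\mathbb P_x(T_R\le t)\le e^{-\kappa NR}\big(e^{\kappa N\ell(x)}+CNt\,e^{\kappa NR_*}\big). \tag{4}
$$

Realize infections by letting each infective in node $j$ make contacts at rate $\beta_j$, each successful with probability $s_j/z_j$. Some $d_j$ is positive and $\theta$ is irreducible. So each infective, independently and with probability bounded below, dies or is removed before time 1 without making a contact. Thus
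$$
\mathbb P_x(\tau\le1)\ge e^{-CN|i|}. \tag{5}
$$

**Lemma 6.** *Let $\sigma$ be the hitting time of a set of states. Suppose that $\mathbb P_x(\sigma\le T)\ge q>0$ for all $x\in D_{R_*}$, where $T\ge1$. Then $\Lambda=\int_0^\sigma(1+\ell(X_t))\,dt$ satisfies, for all $x$,*
$$
\mathbb E_x\Lambda^k\le C(T/q)^k(1+\ell(x))^k,\qquad k=1,2.
$$

*Proof.* Start a trial of length $T$ whenever $X$ is in $D_{R_*}$ and no trial is running. During each trial the set is hit with conditional probability at least $q$. So the mean time spent in $D_{R_*}$ before $\sigma$ is at most $T/q$. Dynkin's formula, localization and (3) give
$$
\mathbb E_x\int_0^\sigma(1+\ell(X_t))^k\,dt\le C(T/q)(1+\ell(x))^k,\qquad k=1,2.
$$
This contains the bound on $\mathbb E_x\Lambda$. For the second moment, insert that bound in
$$
\mathbb E_x\Lambda^2=2\,\mathbb E_x\int_0^\sigma(1+\ell(X_t))\,\mathbb E_{X_t}\Lambda\,dt.\qquad\square
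$$

By (5) and Lemma 6,
$$
\mathbb E\tau\le e^{CN}. \tag{6}
$$

## 3. Persistence and the proof of Theorem 1

### 3.1 A Lyapunov function

The following is an explicit form of the average Lyapunov functions of persistence theory (see [B]). Let $u>0$ satisfy $u^{\mathsf T}M=\lambda u^{\mathsf T}$.

**Lemma 7.** *There is a polynomial $\psi$ such that $W(x)=(u\cdot i)e^{-\psi(x)}$ satisfies*
$$
F\cdot\nabla W\ge(\lambda-C|i|)\,W\quad\text{on }\mathcal X. \tag{7}
$$

*Proof.* If $z_j\ge z_j^*/2$, then $1-s_j/z_j\le2(i_j+r_j)/z_j^*$. If $0<z_j<z_j^*/2$, then $1-s_j/z_j\le1\le4(1-z_j/z_j^*)^2$. Hence, for some $C_0$, along the flow,
$$
\frac d{dt}\,u\cdot i=\lambda\,u\cdot i-\sum_ju_j\beta_j\Big(1-\frac{s_j}{z_j}\Big)i_j\ \ge\ \Big(\lambda-C_0\big(|i|+|r|+\|z-z^*\|_2^2\big)\Big)\,u\cdot i .
$$
Let $Q(y)=\int_0^\infty\|e^{tA}y\|_2^2\,dt$. Then
$$
\frac d{dt}Q(z-z^*)=-\|z-z^*\|_2^2,\qquad\frac d{dt}\,v\cdot r\le-|r|+C|i|.
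$$
Take $\psi=C_0\big(Q(z-z^*)+v\cdot r\big)$. $\square$

We record three facts about the flow.

- **(F1)** Forward orbits are bounded, and every orbit in $\partial$ converges to $(z^*,0,0)$. This is immediate from (1).
- **(F2)** $\Phi_t(E)\subset\mathcal X^\circ$ for $t>0$. This follows from irreducibility, the inequalities $\dot s\ge B+(A_0-\operatorname{diag}\beta)s$ and $\dot i\ge(A_0-\operatorname{diag}\gamma)i$, and the equation for $r$.
- **(F3)** If $x\in E$, then $\omega(x)$ is a nonempty compact invariant subset of $E$. Indeed, $W$ is comparable to $|i|$ along a bounded orbit, so by (7) it increases whenever it is small.

Now put $Y=NW$ and $\delta_hY=Y(x+h/N)-Y(x)$.

**Lemma 8.** *For each $R$ there is $\varepsilon>0$ such that, for large $N$ and all $x\in D_R$,*
$$
cN|i|\le Y\le CN|i|,\qquad|\delta_hY|\le C,\qquad\sum_hN\rho_h(\delta_hY)^2\le CY,
$$
*and $\mathcal LY\ge\lambda Y/2$ whenever $Y\le2\varepsilon N$.*

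*Proof.* The first two assertions are clear. For the others, separate two kinds of jumps.

- If $h$ changes $i$, then $\rho_h=O(|i|)$ and $\delta_hY=h\cdot\nabla W+O(1/N)$.
- If $h$ does not change $i$, then $\rho_h=O(1)$, $\delta_hY=O(|i|)$ and $\delta_hY=h\cdot\nabla W+O(|i|/N)$.

This gives the third assertion. With (7) it also gives
$$
\mathcal LY=NF\cdot\nabla W+O(|i|)\ge(\lambda-C|i|-C/N)\,Y.\qquad\square
$$

**Proposition 9.** *For each $R$ there is $c>0$ such that, for large $N$, all $x\in D_R$ and all $t\ge0$,*
$$
\mathbb P_x(\tau\le t)\le e^{-cN|i|}+(1+t)e^{-cN}.
$$

*Proof.* Apply Lemma 8 on $D_{R'}$, where $R'=\max(R,R_*)+1$. Fix a small $\eta>0$. Where $Y\le2\varepsilon N$, Taylor's formula gives
$$
\mathcal Le^{-\eta Y}\le e^{-\eta Y}(-\eta\lambda/2+C\eta^2)\,Y\le0.
$$
Elsewhere in $D_{R'}$ we have $\mathcal Le^{-\eta Y}\le CNe^{-2\eta\varepsilon N}$. Since $e^{-\eta Y}=1$ on $\partial$, stopping at $t\wedge\tau\wedge T_{R'}$ yields
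$$
\mathbb P_x(\tau\le t\wedge T_{R'})\le e^{-\eta Y(x)}+CNt\,e^{-2\eta\varepsilon N}.
$$
Add the bound (4) for $\mathbb P_x(T_{R'}\le t)$. $\square$

### 3.2 The bounds on $\tau$

The upper bound follows from (6) and Markov's inequality.

For the lower bound, fix $R>\max(R_*,v\cdot z^0)$, take $c$ from Proposition 9, and put $a=c/2$. For fixed $T$ and $k$, use (2), (4) and the Markov property at time $T$ to get
$$
\limsup_N\mathbb P(\mathcal M,\ \tau\le e^{aN})\le\mathbb P(\mathcal M,\ |I'_T|<k)+e^{-ck}.
$$
On $\mathcal M$ we have $|I'_T|\to\infty$ almost surely. Let $T\to\infty$ and then $k\to\infty$.

### 3.3 The bounds on $Z$

By (4) and (6), we can fix $R$ so large that $\mathbb P(T_R\le\tau)\to0$. Put $\bar\tau=\tau\wedge T_R$. Let $\mu_N$ be the occupation measure of $X$ on $[0,\bar\tau)$, normalized to be a probability on $D_R$. Limits in this subsection are taken under $\mathbb P(\cdot\mid\mathcal M)$.

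Suppose that a martingale $\mathfrak m$ starts at zero and has predictable bracket at most $Ct$. Doob's inequality on the intervals $[2^kt_0,2^{k+1}t_0]$ gives
$$
\mathbb P\Big(\sup_{t\ge t_0}|\mathfrak m_t|/t>\delta\Big)\le\frac{4C}{\delta^2t_0}.
$$
Taking $t_0=e^{aN}$ shows that $\mathfrak m_{\bar\tau}/\bar\tau\to0$ in probability.

Apply this to the Dynkin martingale of a smooth function $g$, and to the compensated infection count divided by $N$, both stopped at $\bar\tau$. With $f=\sum_jf_j$ we obtain
$$
\mu_N(F\cdot\nabla g)\to0,\qquad\frac Z{N\tau}-\mu_N(f)\to0\qquad\text{in probability.} \tag{8}
$$

Next we show that little time is spent near $\partial$. Take $\varepsilon$ from Lemma 8. For a constant $K$ at least twice the bound on $|\delta_hY|$, set
$$
\chi(y)=\min\{1,(2-y)_+\},\qquad\varphi(y)=\int_0^y\frac{\chi(y'/(\varepsilon N))}{K+y'}\,dy'.
$$
Then $0\le\varphi\le C\log N$. Once $\varepsilon N\ge K$, we also have $|\varphi''(y)|\le4/(K+y)^2$ almost everywhere. Lemma 8 and Taylor's formula give, with $C$ independent of $K$,
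$$
\mathcal L\varphi(Y)\ge\chi\Big(\frac Y{\varepsilon N}\Big)\frac{\lambda Y}{2(K+Y)}-\frac{CY}{(K+Y)^2}.
$$
Fix $K\ge4C/\lambda$. Before $\bar\tau$ there is at least one infective, so $Y\ge c$. Therefore
$$
\mathcal L\varphi(Y)\ge c\,\mathbf 1_{\{W\le\varepsilon\}}-C/N .
$$
The bracket of the corresponding martingale grows at rate at most $CY/(K+Y)^2\le C$. Dividing Dynkin's decomposition by $\bar\tau$ gives $\mu_N(W\le\varepsilon)\to0$ in probability.

The space of probability measures on $D_R$ is compact. By the above, every subsequential limit in law $\mu$ of $\mu_N$ almost surely satisfies
$$
\mu(W\ge\varepsilon)=1,\qquad\mu(F\cdot\nabla g)=0\ \text{ for all smooth }g. \tag{9}
$$
For $g=v\cdot i$ we have $F\cdot\nabla g\le-|i|+Cf$. Hence $C\mu(f)\ge\mu(|i|)\ge c\varepsilon$. Also $f$ is bounded on $D_R$. Together with (8), this proves Theorem 1. $\square$

## 4. Regeneration and the proof of Theorem 2

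We use the following property of the jumps.

**(J)** Each coordinate vector of $\mathbb R^{3n}$, and its negative, is a finite sum of jump vectors $h$.

Indeed, an individual can immigrate, move, be infected, move, be removed and move again, so it can reach any compartment. From any compartment it can move to a node with $d_j>0$ and die.

**Lemma 10.** *Let $K\subset\mathcal X^\circ$ be compact. There are $C,\eta_0>0$ such that, for $\eta\le\eta_0$, large $N$, and lattice points $x\in K$ and $y$ with $|x-y|\le\eta$,*
$$
\mathbb P_x(X\text{ hits }y\text{ by time }1)\ge\tfrac12e^{-C\eta N}.
$$

*Proof.* By (J), some sequence of at most $C\eta N$ jumps leads from $x$ to $y$ within a fixed compact subset of $\mathcal X^\circ$. There all $\rho_h$ lie between two positive constants. So the jump chain follows this sequence with probability at least $e^{-C\eta N}$. Given that it does, the mean duration is at most $C\eta\le1/2$. $\square$

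Assume (A$_m$), and let $\sigma$ be the hitting time of $\partial\cup\{x_1^N,\dots,x_m^N\}$.

**Lemma 11.** *Uniformly over bounded sets of starting points, $\sigma$ and the number of infections up to time $\sigma$ have second moments at most $e^{o(N)}$.*

*Proof.* The infection count has compensator at most $CN\Lambda$. By Lemma 6, it thus suffices to find, for each $\delta>0$, a time $T$ with $\mathbb P_x(\sigma\le T)\ge e^{-\delta N}$ on $D_{R_*}$ for large $N$.

By (5), this holds when $|i|\le\varepsilon'$, for a small $\varepsilon'=\varepsilon'(\delta)$.

For the other starting points, note that $K_0=\Phi_1(D_{R_*}\cap\{|i|\ge\varepsilon'\})$ is a compact subset of $\mathcal X^\circ$ by (F2). Fix a compact neighbourhood $K\subset\mathcal X^\circ$ of $K_0\cup\{x_1,\dots,x_m\}$. By (A$_m$), we can cover $K_0$ by finitely many balls of radius $\eta$ such that the orbit of each centre $y$ comes within $\eta$ of some $x_k$.

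Let the process follow the flow for time 1, go to a nearby $y^N$ by Lemma 10, follow the flow to within $2\eta$ of $x_k$, and go to $x_k^N$ by Lemma 10. This takes a time bounded independently of $N$. Its probability is at least $\frac18e^{-C\eta N}$, with $C$ independent of $\eta$. Take $\eta$ small. $\square$

An *excursion* from $x_j^N$ consists of the holding time there and the subsequent path up to the next visit to $\partial\cup\{x_1^N,\dots,x_m^N\}$. Let $\xi$ be its duration and $\zeta$ its number of infections. Lemma 11, and consideration of the first jump, give
$$
\mathbb E\xi^2+\mathbb E\zeta^2\le e^{o(N)},\qquad\mathbb E\xi\ge c/N,\qquad\mathbb E\zeta\ge c. \tag{10}
$$

**Proof of Theorem 2.** We use the classical argument for geometric sums (see [K]). Start from $x_1^N$, and let $\pi_N$ be the probability that an excursion ends in $\partial$. Take an i.i.d. sequence of excursions, and let $\nu$ be the index of the first one ending in $\partial$. Then $\nu$ is geometric with mean $1/\pi_N$, and $(\tau,Z)$ has the law of $\sum_{l\le\nu}(\xi_l,\zeta_l)$. By Wald's identity,
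$$
t_N:=\mathbb E_{x_1^N}\tau=\mathbb E\xi/\pi_N,\qquad t'_N:=\mathbb E_{x_1^N}Z=\mathbb E\zeta/\pi_N. \tag{11}
$$
Proposition 9 gives $t_N\ge e^{cN}$. By (10), $\pi_N$ is therefore exponentially small and $t_N'$ is exponentially large. Wald's second identity gives
$$
\mathbb E_{x_1^N}\Big(\frac\tau{t_N}-\pi_N\nu\Big)^2=\frac{\pi_N\operatorname{Var}\xi}{(\mathbb E\xi)^2}\to0,
$$
and the same holds for $Z/t'_N$. Since $\pi_N\nu\Rightarrow\mathcal E$, we get $(\tau/t_N,Z/t'_N)\Rightarrow(\mathcal E,\mathcal E)$ under $\mathbb P_{x_1^N}$.

Now work under $\mathbb P$, and let $\mathcal H_N=\{X_\sigma=x_1^N\}$. Off $\mathcal H_N$ we have $\tau=\sigma$, so Lemma 11 and Theorem 1 give $\mathbb P(\mathcal M\setminus\mathcal H_N)\to0$. Given $\mathcal H_N$, the time $\tau$ tends to infinity in probability, whereas by (2) it is tight off $\mathcal M$. So $\mathbb P(\mathcal H_N\setminus\mathcal M)\to0$ as well.

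By Lemma 11, the contributions of $[0,\sigma]$ to $\tau$ and $Z$ have means $o(t_N)$ and $o(t'_N)$. The strong Markov property at $\sigma$ now gives
$$
\mathbb E\tau\sim\mathbb P(\mathcal M)\,t_N,\qquad\mathbb EZ\sim\mathbb P(\mathcal M)\,t'_N, \tag{12}
$$
and the stated limit law. $\square$

## 5. The exponents

We use two standard large deviation bounds on a fixed time interval.

**Upper bound** [DEW, Theorem 1.1]. Let $K\subset\mathcal X$ be compact. The sets $\{\phi:\phi_0\in K,\ S_T(\phi)\le C\}$ are compact. For every closed set $\mathcal F$ of paths in $\mathcal X$,
$$
\limsup_N\frac1N\log\sup_{x\in K}\mathbb P_x(X\in\mathcal F)\le-\inf\{S_T(\phi):\phi\in\mathcal F,\ \phi_0\in K\}.
$$

**Lower bound** [SW, Ch. 5]. If $\phi$ is a continuous path in $\mathcal X^\circ$ and $\eta>0$, then
$$
\liminf_N\frac1N\log\mathbb P_{\phi_0^N}\Big(\sup_{t\le T}|X_t-\phi_t|<\eta\Big)\ge-S_T(\phi).
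$$

The upper bound allows vanishing rates. It is stated in [DEW] for bounded rates, and extends here by truncation, using (3) and (4). The lower bound involves only a compact neighbourhood of $\phi$, on which the $\log\rho_h$ are bounded and Lipschitz. Recall also that $L(x,w)\ge0$, with equality exactly when $w=F(x)$.

### 5.1 The quasipotential

Let $\mathbf 1=(1,\dots,1)\in\mathbb R^{3n}$.

**Lemma 12.** *$V$ is finite and continuous on $\mathcal X\times\mathcal X$, and $V(x,\cdot)$ has compact sublevel sets.*

*Proof.* Work in a bounded set. If all coordinates of $x$ are at least $t\in(0,1/2]$, then $\rho_h(x)\ge ct^2$ for all $h$. By (J), a vector $w$ with $|w|\le3n$ can be written as $\sum_hc_hh$ with $0\le c_h\le C$. Maximizing term by term in the definition of $L$ gives
$$
L(x,w)\le\sum_h\Big(c_h\log\frac{c_h}{\rho_h}-c_h+\rho_h\Big)\le C\log(1/t).
$$
For $|x-y|\le\eta\le1/2$, follow the segments $x\to x+\eta\mathbf 1\to y+\eta\mathbf 1\to y$, each in time $\eta$. This gives $V(x,y)\le C\eta\log(1/\eta)$. Finiteness and continuity follow from the triangle inequality.

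By (3), $L(x,w)\ge\kappa\nabla\ell\cdot w$ where $\ell\ge R_*$. Hence $V(x,y)\ge\kappa\big(\ell(y)-\max(\ell(x),R_*)\big)$, and the sublevel sets are bounded. $\square$

**Lemma 13.** *For $x,y\in\mathcal X^\circ$ and $\delta>0$ there is $T$ such that, for large $N$,*
$$
\mathbb P_{x^N}(X\text{ hits }y^N\text{ by time }T)\ge e^{-N(V(x,y)+\delta)},\qquad\mathbb P_{x^N}(\tau\le T)\ge e^{-N(V(x,\partial)+\delta)}.
$$

*Proof.* As in [PS], we push paths into the interior. Here a translation suffices, because
$$
0\le\rho_h(\cdot+\eta\mathbf 1)-\rho_h\le C\eta .
$$
For the infection rates, the left inequality follows from $(s_j+i_j)z_j\ge4s_ji_j$. For the other rates it is obvious. Consequently $H(\cdot+\eta\mathbf 1,p)\ge H(\cdot,p)-C\eta$, and so
$$
S_T(\phi+\eta\mathbf 1)\le S_T(\phi)+C\eta T.
$$

Choose a path $\phi$ from $x$ to $y$, or to $\partial$, whose cost is within $\delta/2$ of the infimum. Go from $x^N$ to $(x+\eta\mathbf 1)^N$ by Lemma 10. Then follow $\phi+\eta\mathbf 1$ within distance $\eta$, using the large deviation lower bound. Finish with Lemma 10 if the target is $y$, and with (5) if it is $\partial$. The additional cost is $O(\eta)$, so it suffices to take $\eta$ small. $\square$

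### 5.2 The cost of an excursion

Assume (A$_m$) and (C). Let $P_{jk}$ be the probability that an excursion from $x_j^N$ ends at $x_k^N$, where $k=0$ stands for $\partial$. Put $P_{00}=1$.

**Lemma 14.** *For $j\ge1$ and $k\neq j$, we have $P_{jk}\le e^{-NV_{jk}+o(N)}$.*

An excursion need not end in bounded time, so the finite-time upper bound does not apply directly. We apply it instead to crossings of bands between level sets of the quasipotential.

*Proof.* Put $U=V(x_j,\cdot)$. The increase of $U$ along a path is at most the cost of that path. In particular, $U$ is nonincreasing along the flow, and hence constant on each $\omega$-limit set. Let
$$
\Gamma=\{U(x):\ U(\Phi_tx)=U(x)\text{ for all }t\ge0\}.
$$
By Lemma 12, $\Gamma$ is closed. Each element of $\Gamma$ is the value of $U$ on some $\omega(x)$. By (F1) and (F3), this set is either $\{(z^*,0,0)\}$ or a nonempty compact invariant subset of $E$. So (C) implies that $\Gamma$ is countable.

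*One attempt at crossing a band.* Let $[y,y']\subset(0,\infty)\setminus\Gamma$ with $y<y'$, and put $K=\{y\le U\le y'\}$. The compact set $K$ contains no forward orbit, since the limit of $U$ along such an orbit would belong to $\Gamma$. By compactness, there is $T_0$ such that $K$ contains no orbit segment of duration $T_0$. Since the sublevel sets of $S_{T_0}$ are compact, $S_{T_0}$ has a positive infimum over paths in $K$. Hence, for a large multiple $T$ of $T_0$, every path staying in $K$ during $[0,T]$ costs at least $y'-y$.

Call a jump from $\{U<y\}$ to $\{U\ge y\}$ an *attempt*. It *succeeds* if $U(X)$ then reaches $[y',\infty)$ before falling below $y$. Just after an attempt, $U(X)=y+o(1)$ uniformly. After a successful attempt, the path either stays in $K$ for time $T$ or satisfies $\sup_{t\le T}U(X_t)\ge y'$. These are closed conditions. By the large deviation upper bound, an attempt succeeds with conditional probability at most $e^{-N(y'-y)+o(N)}$.

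*All attempts.* Let $q(y)$ be the probability that the excursion, including its endpoint, reaches $\{U\ge y\}$. After the first attempt, the rest of the excursion has mean duration at most $e^{o(N)}$, by Lemma 11. Attempts occur at rate at most $CN$, because $\{U<y\}$ is bounded. So the mean number of attempts during the excursion is at most $q(y)e^{o(N)}$. The strong Markov property gives
$$
q(y')\le q(y)\,e^{-N(y'-y)+o(N)}. \tag{13}
$$

*Several bands.* We may assume $V_{jk}>0$. Let $0<\delta<V_{jk}$. Since $\Gamma$ is closed and has measure zero, $(0,V_{jk})\setminus\Gamma$ contains finitely many disjoint compact intervals of total length at least $V_{jk}-\delta$. For large $N$, an excursion ending at $k$ crosses all the corresponding bands. As $q$ is nonincreasing, iterating (13) gives $P_{jk}\le e^{-N(V_{jk}-\delta)+o(N)}$. $\square$

### 5.3 Proof of Theorem 3

We now use the graph method of Freidlin and Wentzell [FW, Ch. 6]. Let $\widehat P=P^m$. We claim that
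$$
\widehat P_{jk}=e^{-NV_{jk}+o(N)}\qquad(j\ge1,\ k\ne j). \tag{14}
$$
The upper bound follows from Lemma 14 and the triangle inequality.

For the lower bound, suppose that $X$ goes from $j$ to $k$ by time $T$. Erasing loops from its sequence of excursions gives a self-avoiding path $j=j_0,\dots,j_l=k$, with $l\le m$, whose steps occur in this order. The mean number of excursions begun at a given $x_{j'}^N$ within time $T$ is at most $1+CNT$. By the strong Markov property,
$$
\mathbb P_{x_j^N}(X\text{ reaches }k\text{ by time }T)\le(1+CNT)^m\sum_{\text{self-avoiding paths}}P_{j_0j_1}\cdots P_{j_{l-1}j_l}.
$$
By (J), there is a closed loop with a bounded number of jumps, so every diagonal entry of $P$ is at least some $c>0$. Each product in the sum is therefore at most $c^{-m}\widehat P_{jk}$. Lemma 13 now completes the proof of (14).

Let $G_k=\sum_{t\ge0}(P^t)_{kk}$ and $\widehat G_k=\sum_{t\ge0}(\widehat P^t)_{kk}$. Since $P_{kk}\ge c$, we have $\widehat G_k\le G_k\le mc^{-m}\widehat G_k$. Cramer's rule and the matrix-tree theorem give
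$$
\widehat G_k=\frac{\sum_{\{0,k\}\text{-forests }g}\ \prod_j\widehat P_{j\,g(j)}}{\sum_{\{0\}\text{-forests }g}\ \prod_j\widehat P_{j\,g(j)}}.
$$
With (14), this yields $G_k=e^{N\Delta_k+o(N)}$.

Condition on $k\in\mathcal K_N$. The number of visits to $x_k^N$ is then geometric with mean $G_k$. The total time spent at this point is thus exponential with mean at least $G_k/(CN)$. By (10), the total duration $\tau_k$ of the excursions from it has mean at most $G_ke^{o(N)}$. Hence, for every $\delta>0$,
$$
\mathbb P\big(k\in\mathcal K_N,\ |N^{-1}\log\tau_k-\Delta_k|>\delta\big)\to0 .
$$
Finally, $\tau=\sigma+\sum_{k\in\mathcal K_N}\tau_k$. By Lemma 11 and Theorem 1, $\sigma/\tau\to0$ in probability given $\mathcal M$. This proves the assertions on $\mathcal K_N$ and $\tau$, and Theorem 1 gives the one on $Z$.

If $m=1$, then $\pi_N=P_{10}$, and the assertion on the means follows from (10), (11), (12) and (14). $\square$

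### 5.4 Proof of Corollary 4

Every compact invariant set lies in $\{z=z^*\}$, because $\dot z=A(z-z^*)$. A globally asymptotically stable equilibrium attracts compact sets uniformly. So under (G), the only nonempty compact invariant subset of $E$ is $\{x^*\}$. By (F2) and (F3), $x^*\in\mathcal X^\circ$ and every orbit in $E$ converges to $x^*$. Thus (A$_1$) and (C) hold with $x_1=x^*$, and Theorems 2 and 3 apply.

A measure $\mu$ satisfying (9) is a stationary solution of the continuity equation for the Lipschitz field $F$. It is therefore invariant under $\Phi_t$. Since it is carried by $E$, it is the point mass at $x^*$. By (8), $Z/(N\tau)\to f(x^*)$. Summing the equilibrium equations for $i$ gives $f(x^*)=\sum_j(d_j+\gamma_j)i_j^*$.

It remains to compare the exponents. Lemma 13 and Proposition 9 give $V(x,\partial)\ge c\min(|i|,1)$ on bounded subsets of $\mathcal X^\circ$. By Lemma 12, this extends to bounded subsets of $\mathcal X$. Every path from $x^*$ to $\partial$ meets the sphere $\Sigma$ in $\mathcal X$ that defines $a_1$, so
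$$
V(x^*,\partial)\ge a_1+\min_{y\in\Sigma}V(y,\partial).
$$
On $\Sigma$ we have $|i|\ge\max_ji_j^*-\min_ji_j^*$. The last term is therefore positive if the $i_j^*$ are not all equal. $\square$

## 6. A bistable network: proof of Theorem 5

Take the directed cycle $\theta_{12}=\theta_{23}=\theta_{34}=\theta_{41}=1$, with all other $\theta_{jk}$ zero. For small $\epsilon>0$ and $\beta_*=90/41$, set
$$
b=0,\qquad B=d=(0,1,0,1),\qquad\beta=(\beta_*,\epsilon^{-1},\beta_*,\epsilon^{-1}),\qquad\gamma=(1,\epsilon^{-1}-2,1,\epsilon^{-1}-2).
$$
The matrix $A$ is irreducible with column sums $-d_j$, so its eigenvalues have negative real parts. We have $z^*=(1,1,1,1)$ and $\lambda\ge M_{11}=\beta_*-2>0$.

The equation for $z$ is autonomous and linearly stable, so it suffices to work on $\{z=z^*\}$. Put $y_j=i_j/\epsilon$ for even $j$. With indices modulo 4, the system is
$$
\begin{aligned}
j\text{ odd:}&\quad\dot s_j=s_{j-1}-s_j-\beta_*s_ji_j,&\dot i_j&=\epsilon y_{j-1}+(\beta_*s_j-2)i_j,\\
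j\text{ even:}&\quad\dot s_j=1+s_{j-1}-2s_j-s_jy_j,&\epsilon\dot y_j&=i_{j-1}-(1-s_j)y_j .
\end{aligned}
$$
At $\epsilon=0$, all right-hand sides vanish at
$$
s=\Big(\frac{41}{45},\frac89,\frac89,\frac{17}{18}\Big),\qquad i_1=\frac1{60},\qquad y_2=\frac3{20},\qquad i_3=y_4=0. \tag{15}
$$

The Jacobian block for the fast variables $(y_2,y_4)$ is $\operatorname{diag}(-1/9,-1/18)$. Eliminate them by $y_j=i_{j-1}/(1-s_j)$, and linearize the remaining six equations at (15). The equation for $i_3$ involves no other variable and gives the eigenvalue $-2/41$. With $k=\beta_*/60=3/82$, the block for $(s_1,i_1,s_2,s_3,s_4)$ is
$$
\begin{pmatrix}-1-k&-2&0&0&1\\ k&0&0&0&0\\ 1&-8&-67/20&0&0\\ 0&0&1&-1&0\\ 0&0&0&1&-2\end{pmatrix}.
$$
Its characteristic polynomial is
$$
q(\zeta)\Big(\zeta+\frac{67}{20}\Big)(\zeta+1)(\zeta+2)-(\zeta-8k),\qquad q(\zeta)=\zeta^2+(1+k)\zeta+2k. \tag{16}
$$
Since $(1+k)^2>8k$, we can write $q(\zeta)=(\zeta+p_1)(\zeta+p_2)$ with $p_1>0$, $p_2>1/2$ and $p_1p_2=2k$. For $\operatorname{Re}\zeta\ge0$,
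$$
|q(\zeta)|\ge p_2|\zeta+p_1|=|p_2\zeta+2k|\ge\tfrac14|\zeta+8k|.
$$
The first term of (16) then has modulus at least $\frac{67}{40}|\zeta+8k|>|\zeta-8k|$. So all six eigenvalues of the reduced system have negative real part.

In particular, the Jacobian of the eight right-hand sides is invertible at (15). The implicit function theorem gives a nearby equilibrium for small $\epsilon>0$. By the standard eigenvalue splitting for singularly perturbed linear systems [KKO, Ch. 2], six of its eigenvalues converge to those of the reduced system. The other two are asymptotic to $-1/(9\epsilon)$ and $-1/(18\epsilon)$. The equilibrium is thus linearly stable.

It lies in $\mathcal X^\circ$, because
$$
i_3=\frac{\epsilon y_2}{2-\beta_*s_3}>0,\qquad y_4=\frac{i_3}{1-s_4}>0,\qquad r=-A_0^{-1}(\operatorname{diag}\gamma)\,i>0 .
$$
Rotating the cycle by two nodes gives a second linearly stable equilibrium. It is distinct from the first because $s_1\ne s_3$. Both equilibria, and all the standing assumptions, persist under small changes of the parameters. $\square$
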